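# Which perturbations break replica symmetry in the spherical $p=2$ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the marginally stable phase of the spherical $p=2$ spin glass under a weak perturbation $\epsilon W$, where $W$ is any spin-flip symmetric function with bounded Hessian. We do not assume that $W$ is random or of mean-field form. At every temperature below $T_c$ we solve the model rigorously for small $\epsilon$ and compute its overlap distribution. For purely non-linear perturbations the outcome is decided by the variance of $W$. An extensive variance produces full replica symmetry breaking, while a subextensive one leaves the trivial spin glass intact. It follows that unfrustrated $p$-body couplings are harmless on every hypergraph. Frustration is nevertheless not necessary: a short-range ferromagnetic interaction that saturates at large amplitude produces full replica symmetry breaking at arbitrarily small strength.

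## I. Introduction

A marginally stable phase lies on the border between different behaviours, and a weak additional interaction can decide on which side the system falls. The simplest example is the spherical $p=2$ spin glass [1]. Its low-temperature phase is replica symmetric (RS), with a single value of the overlap up to a sign. Yet the replicon eigenvalue vanishes throughout this *trivial* spin glass, so that it is always on the verge of replica symmetry breaking (RSB).

Niedda, Tonolo and Gradenigo [2] compared three dense four-body perturbations by the replica method. A uniform ferromagnetic coupling preserves the trivial phase, whereas Gaussian couplings, with or without a mean, lead to full RSB. They concluded that the perturbation must be frustrated to have an effect.

Other results also concern special perturbations. Gaussian ones give the mixed spherical models, solved in [3,4]. Interactions depending on finitely many magnetizations are treated in [5,6]. For soft spins with an on-site anharmonicity, replica perturbation theory indicates that the RS solution is unstable [7], and the mean number of stationary points is exponentially large [8]. For Ising spins, full RSB has recently been proved at all $T<T_c$ [9]. These solutions rest on Gaussianity, on a reduction to a few order parameters, or on factorization over sites. A general perturbation has none of these properties.

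Which feature of a perturbation does the marginal phase respond to? Is it really frustration? We show that the response is governed by one function, the Gaussian autocorrelation $\eta$ of $W$. The overlap distribution acquires the continuous part

$$P(t)=\tfrac12\,T\epsilon^2\,\eta''''(t)+O(\epsilon^{5/2}). \tag{1}$$

This formula contains the weak-coupling results of [2] for disordered couplings. We also prove the frustration criterion of [2] for $p$-body couplings of arbitrary geometry, and show that it fails for more general interactions.

Section II defines the model. Section III derives Eq. (1), and Sec. IV treats perturbations with subextensive variance. Section V applies the results to ordered, disordered and saturating interactions, and Sec. VI draws the conclusions. The technical estimates and the computation of the free energy are in the appendices. No replica limit is used.

## II. The perturbed spherical $p=2$ model

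The spins lie on the sphere $|\sigma|^2=N$, with uniform probability measure $\omega$, and

$$\mathcal H(\sigma)=-\sum_{i<j}J_{ij}\sigma_i\sigma_j-\epsilon W(\sigma). \tag{2}$$

The $J_{ij}$ are independent centred Gaussians of variance $1/N$, so that $T_c=1$. We fix $T=1/\beta<1$ and take $\epsilon>0$. The function $W=W_N$ is deterministic, of class $C^2$ on $\mathbb R^N$, and satisfies $\|\nabla^2W\|_{\rm op}\le1$. Any other $N$-independent bound can be absorbed in $\epsilon$.

We write $\|\cdot\|$ for the Hilbert–Schmidt norm of a tensor. The constants $C$, $c$ and $\epsilon_0$ depend only on $T$ unless stated otherwise, and $o(1)$ refers to $N\to\infty$.

Let $g$ be a standard Gaussian vector, and set $\ell=\mathbb E\Delta W(g)/N$. The function $U=W-\ell|\sigma|^2/2$ differs from $W$ by a constant on the sphere. Let $Nw_k$ be the squared $L^2$ norm of its Hermite component of degree $k$, and define

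$$\eta(t)=\sum_{k\ge1}w_kt^k=\frac1N\,\mathrm{Cov}\big(U(g),U(g')\big), \tag{3}$$

where $g'$ is a copy of $g$ with correlation $t$. Thus $\eta(1)$ is the variance per spin of the perturbation. The Hessian bound gives $\sum_k k(k-1)w_k\le1$.

As is customary [10], we define the overlap distribution in the presence of an infinitesimal random probe. We add to $-\beta\mathcal H$ an independent Gaussian field with covariance $N\kappa(R)$, where $R=\sigma\cdot\sigma'/N$ and $\kappa(t)=\sum_{p=2,4,\dots}\lambda_p^2t^p/p!$. We say that *the overlap law is* $\mu_N$ if, with all $\lambda_p=\lambda$,

$$\lim_{\lambda\to0}\limsup_{N\to\infty}\Big|\mathbb E\langle R^p\rangle-\int t^p\,d\mu_N\Big|=0\qquad\text{for every even }p.$$

Adding diagonal couplings changes the energy by $o(N)$ uniformly on the sphere. We may therefore compute the free energy with a Gaussian field $H$ of covariance $N\xi(R)$, where $\xi(t)=\beta^2t^2/2+\kappa(t)$. Set

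$$Z=\int e^{H+\beta\epsilon W}d\omega,\qquad \Phi_N(\kappa)=N^{-1}\mathbb E\ln Z .$$

Our aim is to find $\mathcal P_N$ and $\mu_N$ such that, for small $\lambda$ and all $0\le\lambda_p\le2\lambda$,

$$\Phi_N(\kappa)=\mathcal P_N+\frac12\int[\kappa(1)-\kappa(t)]\,d\mu_N(t)+O(\lambda^4)+o(1). \tag{4}$$

This identifies the overlap law. Indeed, $\Phi_N$ is convex in $\lambda_p$, with derivative $\lambda_p(1-\mathbb E\langle R^p\rangle)/p!$. Difference quotients at $\lambda_p=\lambda\pm\lambda^2$ then give $|\mathbb E\langle R^p\rangle-\int t^pd\mu_N|\le C_p\lambda+o(1)$.

## III. Generic even non-linearity

In this section $W(-\sigma)=W(\sigma)$ and $\epsilon\le\epsilon_0$, with $\epsilon_0$ sufficiently small.

### A. Parisi ansatz

Since $W$ does not factorize, we write the Parisi equation in $N$ dimensions. Let

$$f_a(y)=T\ln\int_{\mathbb R^N}e^{\beta(y\cdot\sigma-a|\sigma|^2/2+\epsilon W(\sigma))}\,d\sigma, \tag{5}$$

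and let $\nu_{a,y}$ be the corresponding probability measure. The parameters of the ansatz are the multiplier $a$, the largest overlap $q$, and a nondecreasing function $\gamma=\beta x$. On $[0,q]$ we solve

$$\partial_t\phi+\tfrac12\big(\Delta\phi+\gamma|\nabla\phi|^2\big)=0,\quad \phi(q,\cdot)=f_a,\qquad dY_t=\gamma\nabla\phi\,dt+dB_t,\quad Y_0=0, \tag{6}$$

where $B$ is a Brownian motion in $\mathbb R^N$. We denote by $m,M,S,Q$ the first four derivative tensors of $\phi$ at $(t,Y_t)$. We look for a solution in the range

$$|a-1|\le\epsilon,\qquad 1-T\le q\le1-T/2,\qquad 0\le\gamma\le\epsilon . \tag{7}$$

Appendix A shows that in this range

$$\|M-I\|_{\rm op}\le C\epsilon,\qquad \|S\|+\|Q\|\le C\epsilon\sqrt N,\qquad \mathrm{Var}\,h(Y_t)\le4\,\mathbb E|\nabla h(Y_t)|^2 \tag{8}$$

for every smooth $h$.

Let $\chi,r,D,A,K,L$ be the expectations, divided by $N$, of

$$\mathrm{tr}M,\quad\|M\|^2,\quad\mathrm{tr}M^3,\quad\|S\|^2,\quad\|Q\|^2,\quad\sum_{ijkl} M_{ij}S_{ikl}S_{jkl},$$

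respectively. Differentiating Eq. (6) and using Itô's formula gives $dm=M\,dB$ and

$$\chi'=-\gamma r,\qquad r'=A-2\gamma D,\qquad A'=K-6\gamma L,\qquad D'=3L-\frac{3\gamma}N\,\mathbb E\,\mathrm{tr}M^4 . \tag{9}$$

### B. Saddle-point equations

We impose a vanishing replicon at every level, together with the spherical constraint:

$$r(t)=1\quad(0\le t\le q),\qquad q+T\chi(q)=1 . \tag{10}$$

By Eq. (9), the first condition requires $\gamma=A/2D$. This is the $N$-dimensional form of the relation of Sommers and Dupont [11], also used in [9].

The essential point is that $A/2D$ is nondecreasing for every $W$. Since $\phi$ is even and $Y_t$ is symmetric, $A(0)=0$ and $\mathbb ES=0$. The last inequality in (8), applied to each entry of $S$, gives $A\le4K$. Moreover $0\le L\le2A$, $D=1+O(\epsilon)$ and $A=O(\epsilon^2)$. Hence

$$\Big(\frac A{2D}\Big)'=\frac K{2D}+O\big(A(\gamma+A)\big)\ \ge\ \frac K4\ \ge\ \frac A{16}. \tag{11}$$

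Now regard $\gamma$ as a nondecreasing function on $[0,1]$, and consider the map

$$\hat a=1+a-r(q)^{-1/2},\qquad \hat q=1-\frac{T\chi(q)}{\sqrt{r(q)}},\qquad \hat\gamma(t)=\frac A{2D}\big(\min(t,q)\big).$$

It preserves the range (7):

- By (A1), $|r(q)^{-1/2}-a|\le\epsilon$.
- By (8) and the Cauchy–Schwarz inequality, $\chi/\sqrt r\in[\tfrac12,1]$.
- By (8) and (11), $\hat\gamma$ is nondecreasing and $0\le\hat\gamma\le C\epsilon^2\le\epsilon$.

The range is convex and compact in $\mathbb R^2\times L^1$, and the map is continuous (Appendix A). Schauder's theorem provides a fixed point. There $r(q)=1$ and $r'=0$, so Eq. (10) holds.

From now on we work at such a fixed point. Since $m_0=0$, we have $\mathbb E|m_t|^2=Nt$. Let $\mu_N$ have density $P_N=x'$ on $[0,q)$ and its remaining mass at $q$. Appendix B proves that Eq. (4) holds for this measure, with

$$\mathcal P_N=\frac\beta N\phi(0,0)+\frac{\beta a}2-\frac12\ln(2\pi e)+\frac{\beta^2}4(1-q)^2-\frac{\beta^2}2\int_0^qt\,x(t)\,dt . \tag{12}$$

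For $W=0$ the fixed point is $a=1$, $q=1-T$, $x=0$, and $\mathcal P_N=\beta-\frac12\ln\beta-\frac34$, as in [1].

### C. Overlap distribution

At the fixed point $\gamma\le C\epsilon^2$, so $Y_q-B_q$ has $L^2$ norm $O(\epsilon^2\sqrt N)$. Define

$$\bar W(y)=\mathbb EW(y+\sqrt{1-q}\,g),\qquad e(y)=\nabla f_a(y)-y/a-\epsilon\nabla\bar W(y).$$

By (A2), $e/\epsilon$ is the difference between $a^{-1}\langle\nabla W\rangle_{a,y}$ and the average of $\nabla W$ under $\mathcal N(y,(1-q)I)$. Both measures lie within Wasserstein distance $C\epsilon(|y|+\sqrt N)$ of $\mathcal N(y/a,TI/a)$. For $\nu_{a,y}$ this follows from inequality (ii) of Appendix A, and for the Gaussian from $1-q=T+O(\epsilon)$. As $\nabla W$ is 1-Lipschitz and vanishes at the origin,

$$\mathbb E|e(B_q)|^2\le C\epsilon^4N .$$

The bound (A3), applied to both averages, gives $\|\nabla^6e\|^2\le C\epsilon^2N$. Expand $e(B_q)=\sum_n e_n$ in Hermite components. For $j=1,3$,

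$$\mathbb E\|\nabla^je(B_q)\|^2\le C\sum_nn^3\,\mathbb E|e_n|^2\le C\Big(\sum_n\mathbb E|e_n|^2\Big)^{1/2}\Big(\sum_nn^6\,\mathbb E|e_n|^2\Big)^{1/2}\le C\epsilon^3N .$$

Combining this with (A4) and (A5), we obtain, up to errors of $L^2$ norm $O(\epsilon^{3/2}\sqrt N)$,

$$Q_t\simeq\epsilon\,\mathbb E[\nabla^4\bar W(B_q)\,|\,B_t],\qquad M_q-I\simeq(a^{-1}-1+\epsilon\ell)I+\epsilon\big(\nabla^2\bar W(B_q)-\ell I\big). \tag{13}$$

The conditional expectation has mean square norm $N\eta''''(t)$. The last bracket has mean square norm $N\eta''(q)$ and zero mean trace. All derivatives of $\eta$ are bounded on $[0,1-T/2]$, because $\sum_kw_k\le1$. Therefore

$$K(t)=\epsilon^2\eta''''(t)+O(\epsilon^{5/2}),$$

and Eq. (11) gives Eq. (1).

To find $q$, note that $r(q)=1$ implies

$$2[1-\chi(q)]=N^{-1}\mathbb E\|M_q-I\|^2=O(\epsilon^2).$$

Taking the mean trace in (13) shows that $a^{-1}-1+\epsilon\ell=O(\epsilon^{3/2})$. Hence $2[1-\chi(q)]=\epsilon^2\eta''(q)+O(\epsilon^{5/2})$, which we insert in Eq. (10).

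### D. Failure of the finite-step ansatz

The breaking is also visible in the free energy without the probe. Let $\tilde\gamma=\beta\tilde x$, where $\tilde x:[0,1]\to[0,1]$ is a nondecreasing step function. Solve Eq. (6) on $[0,1]$ with $\tilde\phi(1,\cdot)=f_{\tilde b}$, for any multiplier $\tilde b$. The value of this ansatz, possibly infinite, is

$$\tilde{\mathcal P}=\frac\beta N\tilde\phi(0,0)+\frac{\beta\tilde b}2-\frac12\ln(2\pi e)-\frac{\beta^2}2\int_0^1t\,\tilde x\,dt .$$

Our solution takes the same form if we set $x=1$ and $\phi(t,\cdot)=f_{a+\beta(t-q)}$ on $[q,1]$, with $b=a+\beta(1-q)$. On this interval $r'=A-2\beta D\le0$, by (A1) and (A4). Thus $\Gamma(t)=\mathbb E|m_t|^2/N\le t$. Also $(\Gamma+T\chi)'=0$ there, so $\mathbb E\langle|\sigma|^2\rangle_{b,Y_1}=N$.

Let $h(t)=t+z(t)$, where $z$ vanishes outside $(0,q)$ and $|z'|\le\frac12$. Then $\tilde B_{h(t)}=\int_0^t\sqrt{h'}\,dB$ is a Brownian motion, and $\tilde m_{h(t)}=m_t$ is an adapted martingale. The control representation of the Parisi equation [12], whose lower bound is the Gibbs inequality on each step, gives

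$$\tilde\phi(0,0)\ge\mathbb E\Big[f_{\tilde b}\Big(\tilde B_1+\int_0^1\tilde\gamma\tilde m\Big)-\frac12\int_0^1\tilde\gamma|\tilde m|^2\Big].$$

The function $f$ is jointly convex in the multiplier and the field, so we may bound it below by its tangent plane at $(b,Y_1)$. Subtracting the corresponding equality for our own solution, we find

$$T(\tilde{\mathcal P}-\mathcal P_N)\ge\int_0^1\Big[(\sqrt{h'}-1)\chi+\tfrac12\tilde\gamma\,(\Gamma\circ h^{-1}-t)-\tfrac12\gamma\,(\Gamma-t)\Big]dt .$$

The contribution of $[q,1]$ is nonnegative. On $[0,q]$ we have $\Gamma=t$ and $\chi'=-\gamma$. Expanding in $z$ and integrating by parts,

$$\tilde{\mathcal P}-\mathcal P_N\ge\frac{\beta^2}2\int_0^qz\,(x-\tilde x)\,dt-C\|z'\|_\infty^2 . \tag{14}$$

Suppose that $P_N$ is bounded below on an interval, uniformly in $N$. A $k$-step function is constant on a fraction $1/(k+1)$ of that interval. Take $z$ small, supported there, odd about the midpoint and positive to its right. The right side of (14) is then positive and independent of $N$.

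### E. Phase diagram

We collect the results. The inequality $P_N\ge x/16$ follows from (11), since $A=2D\gamma\ge\gamma$.

**Theorem 1.** *For each $T<1$ there are $\epsilon_0,C>0$ such that the following holds for $\epsilon\le\epsilon_0$ and every sequence of even $W_N$ with $\|\nabla^2W_N\|_{\rm op}\le1$.*

*The quenched free energy is given by $\Phi_N(0)=\mathcal P_N+o(1)$. The overlap law consists of an atom at $q_N$ and a continuous density $P_N$ on $[0,q_N)$, with $P_N(t)\ge\frac1{16}\int_0^tP_N$ and*

$$\Big|P_N(t)-\frac T2\epsilon^2\eta''''(t)\Big|\le C\epsilon^{5/2},\qquad\Big|q_N-(1-T)-\frac T2\epsilon^2\eta''(1-T)\Big|\le C\epsilon^{5/2}.$$

*If $P_N$ is bounded below by a positive constant on a fixed interval, then for each $k$ all $k$-step ansätze miss $\Phi_N(0)$ by a positive amount independent of $N$, for $N$ large.*

In particular, every weak limit of $\mu_N$ has connected support and a single atom. The phase is either trivial or full RSB, and no finite-step phase occurs at weak coupling.

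## IV. Non-linearity with subextensive variance

We now assume $\eta(1)\to0$, and no longer require $W$ to be even or $\epsilon$ to be small. We only assume that $\delta=1-\epsilon(1+|\ell|)$ stays bounded away from zero. By Cauchy–Schwarz and $\sum_k k(k-1)w_k\le1$,

$$\mathbb E|\nabla U(g)|^2=N\sum_kkw_k=o(N). \tag{15}$$

In particular $|\nabla W(\sigma)|=O(\sqrt N+|\sigma|)$.

The disorder average of the Gibbs measure of $H$ alone is $\omega$. Jensen's inequality therefore shows that the perturbation raises $\Phi_N(\kappa)$ by at least

$$\frac{\beta\epsilon}N\int W\,d\omega=\frac{\beta\epsilon}N\,\mathbb EW(g)+o(1).$$

For the opposite inequality we use the upper bound (B1), with $q=1-T$, $x=0$ on $[0,q)$, and $a=1+\epsilon\ell$. Writing $\mathcal N_y=\mathcal N(y,TI)$,

$$f_a(y)=\frac{|y|^2}2+\frac{NT}2\ln(2\pi T)+T\ln\int e^{\beta\epsilon U}d\mathcal N_y .$$

By the Gibbs variational principle, the last term is at most $\epsilon\langle U\rangle_{a,y}$.

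Let $d$ be the Wasserstein distance between $\nu_{a,y}$ and $\mathcal N_y$, and let $s=\epsilon\|\nabla U\|_{L^2(\mathcal N_y)}$. The field $\epsilon\nabla U$ is $(1-\delta)$-Lipschitz, so inequality (ii) of Appendix A gives $d\le s+(1-\delta)d$. Thus $d\le s/\delta$, and

$$\epsilon\langle U\rangle_{a,y}\le\epsilon\int U\,d\mathcal N_y+sd+\frac{1-\delta}2d^2\le\epsilon\int U\,d\mathcal N_y+\frac{s^2}{\delta^2}.$$

Averaging $\mathcal N_y$ over $y=B_q$ gives the standard Gaussian, so $\mathbb Es^2=o(N)$ by (15). The upper bound therefore exceeds its unperturbed value by at most $\beta\epsilon\,\mathbb EW(g)/N+o(1)$. Together with Eq. (4) for $W=0$, this proves Eq. (4) with $\mu_N=\delta_{1-T}$.

**Theorem 2.** *Let $T<1$, $\eta(1)\to0$ and $\limsup\epsilon(1+|\ell|)<1$. Then the overlap law is $\delta_{1-T}$, and*

$$\Phi_N(0)=\beta-\tfrac12\ln\beta-\tfrac34+\beta\epsilon\,\mathbb EW(g)/N+o(1).$$

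The threshold cannot be improved. For $W=(\sum_i\sigma_i)^2/2N$ it is $\epsilon=1$, the ferromagnetic boundary of [1].

Call $W$ *purely non-linear* if it is even and $w_2\to0$. The two theorems then give a dichotomy.

**Corollary.** *Let $T<1$, and let $W$ be purely non-linear with $\eta(1)\to v$.*

- *If $v=0$, the trivial spin glass persists for all $\epsilon<1/2$.*
- *If $v>0$, the model has full RSB for all $0<\epsilon\le\epsilon_1(T,v)$.*

The first statement follows from $|\ell|\le1$. For the second, choose $k_0\ge4$ with $k_0^{-2}\le v/4$. Since $\sum_{k>k_0}w_k\le k_0^{-2}$, we have $\sum_{4\le k\le k_0}w_k\ge v/2$ for large $N$. Hence $\eta''''(t)\ge12v\,t^{k_0-4}$. For small $\epsilon$, Theorem 1 then bounds $P_N$ below on $[(1-T)/2,q_N)$, uniformly in $N$. If $\liminf w_4>0$, the same holds on all of $[0,q_N)$.

## V. Ordered, disordered and saturating interactions

### A. Arbitrary $p$-body couplings

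Let $W=\sum_IJ_I\prod_{i\in I}\sigma_i$, where $I$ runs over the sets of $p\ge3$ distinct sites. We assume only that the interaction is extensive, $|W|\le N$ on the sphere.

A symmetric multilinear form on a Hilbert space attains its norm on the diagonal [13]. The gradient and Hessian of $W$ are therefore $O(\sqrt N)$ and $O(1)$ for $|\sigma|^2\le3N$. Multiplying $W$ by a smooth function of $|\sigma|^2/N$, equal to one on $[0,2]$ and to zero beyond $3$, makes the Hessian globally bounded. This leaves the model unchanged and alters the $w_k$ by exponentially small amounts. Thus

$$\eta(t)=\frac{t^p}N\sum_IJ_I^2+o(1). \tag{16}$$

For even $p$, weak couplings produce full RSB when $\sum_IJ_I^2$ is of order $N$, and preserve the trivial phase when it is $o(N)$.

Evaluating $W$ on a configuration spread evenly over the sites of $I$ gives $|J_I|\le p^{p/2}N^{1-p/2}$. Hence

$$\eta(1)\le(p/N)^{p/2}\sum_I|J_I|+o(1). \tag{17}$$

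Suppose that the couplings are unfrustrated, meaning that some $\sigma\in\{\pm1\}^N$ satisfies all of them. Then $\sum_I|J_I|=W(\sigma)\le N$, so $\eta(1)\to0$ and Theorem 2 applies. *Unfrustrated $p$-body couplings never destabilize the trivial phase at weak strength, whatever their geometry.* The uniform ferromagnet of [2] is one case.

Conversely, by (17), an extensive variance requires $\sum_I|J_I|\ge c_1N^{p/2}$ for some $c_1>0$. No Ising configuration can then satisfy more than a weighted fraction $\frac12+O(N^{1-p/2})$ of the couplings. In this class, the frustration needed for RSB is asymptotically maximal.

### B. Disordered couplings

Take $p=4$ and couplings $J_I$ that are $N^{-3/2}$ times i.i.d. centred sub-Gaussian variables of variance $12$, plus a common mean of order $N^{-3}$. By the usual net argument, $\max|W|=O(N)$ with probability tending to one. We apply Theorem 1 conditionally on the $J_I$.

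Equation (16) gives $w_4\to\frac12$, and so

$$P(t)=6T\epsilon^2+O(\epsilon^{5/2}),$$

independently of the mean and of the coupling distribution. This covers both disordered perturbations of [2], and agrees with the Gaussian solution of [3].

### C. Saturating ferromagnetic couplings

Let $\vartheta$ be odd, nondecreasing and $C^2$, with $\vartheta=1$ on $[1,\infty)$. On a ring, take

$$W=\sum_{i=1}^N\vartheta(\sigma_i)\,\vartheta(\sigma_{i+1})\,\vartheta(\sigma_{i+2})\,\vartheta(\sigma_{i+3}). \tag{18}$$

This interaction is non-random, short-range and translation invariant. It is also unfrustrated, since the configuration $(1,\dots,1)$ lies on the sphere and maximizes every term.

Its Hessian is bounded, $\ell=0$, and distinct terms are uncorrelated. Hence

$$\eta(t)=\big[\mathbb E\,\vartheta(g_1)\vartheta(g_1')\big]^4,\qquad w_2=0,\qquad w_4=\big[\mathbb E\,\vartheta'(g_1)\big]^8>0 .$$

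At every $T<1$ and all sufficiently small $\epsilon>0$, the model therefore has full RSB, with a positive density on the whole of $[0,q_N)$. This contradicts the necessity of frustration suggested in [2].

The Corollary also applies to $W=\sum_iu(\sigma_i)$, for any even $u$ that has bounded second derivative and is not quadratic. For these potentials it proves the instability indicated in [7] and identifies the resulting phase.

## VI. Discussion and conclusions

The marginal phase responds to the variance of a perturbation, not to the signs of its couplings. The two-body disorder selects low-energy directions that are random with respect to $W$. To leading order, a deterministic $W$ then acts like a Gaussian spin glass with covariance $N\eta$. For $p$-body polynomials, extensivity ties a large variance to frustration, which explains the findings of [2]. Saturating interactions escape this constraint.

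The analysis has limits. Theorem 1 requires spin-flip symmetry and a bounded Hessian, and its range of $\epsilon$ is not uniform in $T$. It does not address the strong-coupling transitions of [2]. If $w_2$ is the only extensive weight, it shows that the density vanishes at order $\epsilon^2$ but does not decide higher orders. Finally, the overlap law is defined with an infinitesimal probe, although the statements on the free energy are not. For Ising mixed even $p$-spin models the probe has recently been removed [14], and it would be interesting to do so here.

## Appendix A: Estimates for the Parisi equation

We use Gaussian concentration and three standard facts.

**(i)** For a density $e^{-V}$ with $0<c_-\le\nabla^2V\le c_+$, the covariance lies between $1/c_+$ and $1/c_-$, and $\mathrm{Var}\,h\le\langle|\nabla h|^2\rangle/c_-$. These are the Cramér–Rao and Brascamp–Lieb inequalities [15].

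**(ii)** If $\nu\propto e^u\,\mathcal N(y,sI)$, the quadratic Wasserstein distance between $\nu$ and $\mathcal N(y,sI)$ is at most $s\langle|\nabla u|^2\rangle_\nu^{1/2}$. This combines the transport and log-Sobolev inequalities [15].

**(iii)** For a centred Gaussian field $X$ and any finite measure, $\mathbb E\ln\int e^{X-\mathrm{Var}X/2}$ does not increase when the covariance is increased pointwise. This follows by Gaussian interpolation [16].

### 1. The terminal condition

Let $a\ge3/4$ and $\epsilon\le1/8$. By (i), $\nu_{a,y}$ has Poincaré constant at most $2$, and

$$(a+\epsilon)^{-1}\le\nabla^2f_a\le(a-\epsilon)^{-1}. \tag{A1}$$

Integration by parts gives

$$\nabla f_a(y)=\langle\sigma\rangle_{a,y}=\frac ya+\frac\epsilon a\langle\nabla W\rangle_{a,y}. \tag{A2}$$

Introduce the Appell tensors $\mathcal A_k(\sigma)=\nabla_z^k\big[e^{z\cdot\sigma}/\langle e^{z\cdot\sigma}\rangle\big]_{z=0}$, which have zero mean for $k\ge1$. For a symmetric tensor $\Theta$ with slices $\Theta_i$, we have $\partial_i(\Theta\cdot\mathcal A_k)=k\,\Theta_i\cdot\mathcal A_{k-1}$. Iterating the Poincaré inequality yields

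$$\langle(\Theta\cdot\mathcal A_k)^2\rangle\le2^k(k!)^2\|\Theta\|^2 .$$

Since $\nabla_y^k\langle h\rangle=\beta^k\langle h\,\mathcal A_k\rangle$, it follows that

$$\|\nabla_y^k\langle h\rangle\|\le C_k\sqrt{\mathrm{Var}\,h}\qquad(k\ge1). \tag{A3}$$

The same argument applies to Gaussian averages with variance in $[T/2,1]$.

Take $h=v\cdot\nabla W$ with $|v|=1$, whose variance is at most $2$. By (A2), for $k\ge2$,

$$\|\partial_v\nabla^kf_a\|\le C_k\epsilon,\qquad\|\nabla^{k+1}f_a\|\le C_k\epsilon\sqrt N . \tag{A4}$$

### 2. Propagation in $t$

For a step function $\gamma$, Eq. (6) is solved on each step of length $s$ by the map $\phi\mapsto\gamma^{-1}\ln\mathbb Ee^{\gamma\phi(\cdot+B_s)}$. By (i), this changes an upper or lower Hessian bound $\alpha$ into $\alpha/(1-\gamma s\alpha)$. In the range (7) we obtain

$$(a+\epsilon)^{-1}\le\nabla^2\phi\le(a-2\epsilon)^{-1}.$$

Each derivative of order at least three satisfies a linear equation, with a source built from lower derivatives of order at least three. By induction and the Feynman–Kac formula, it is bounded at fixed $N$, uniformly in the steps.

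The difference of two solutions satisfies a linear equation with source $\frac12(\gamma-\tilde\gamma)|\nabla\phi|^2$. It is therefore at most $C_N(1+|y|^2)\|\gamma-\tilde\gamma\|_{L^1}$. These bounds define $\phi$ for general $\gamma$. They also make $\phi$, its derivatives and $Y$ continuous in $(a,q,\gamma)$, a change of $q$ being a time shift of $\gamma$.

Let $\dot F_s=\gamma M_sF_s$ with $F_t=I$, so that $\|F_s-I\|_{\rm op}\le C\sup\gamma$. This matrix is the derivative of $Y_s$ with respect to the noise at time $t$, and its norm is at most $2$. The Poincaré inequality for Brownian motion gives the last bound in (8).

Write $S\circ F$ for $S$ with $F$ applied to each argument. Differentiating Eq. (6) shows that $S_s\circ F_s$ is a martingale. The drift of $Q_s\circ F_s$ is $-\gamma\,\Sigma\circ F_s$, where $\Sigma$ is the sum of the three pairings $\sum_nS_{ijn}S_{kln}$.

The martingale property and (A4) give $\sup_{|v|=1}\|S_t(v,\cdot,\cdot)\|\le C\epsilon$. Consequently $\|S_t\|\le C\epsilon\sqrt N$ and $\|\Sigma\|\le C\epsilon^2\sqrt N$. The equation for $Q$ then gives

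$$\big\|Q_t-\mathbb E[Q_q\,|\,B_s,\,s\le t]\big\|\le C\epsilon\sqrt N\,\sup\gamma , \tag{A5}$$

which completes the proof of (8).

## Appendix B: Computation of the quenched free energy

### 1. Upper bound

This is Guerra's bound [17]. Let $\xi^*$ be the Legendre transform of the convex function $\xi$. First take $\mu$ finitely supported, with distribution function $x$ and largest point $q$.

Consider a Ruelle cascade with overlap law $\mu$ [16], and denote the overlap of two leaves by $t$. Attach to its leaves a vector field of covariance $\beta^2tI$, coupled to $\sigma$, and a scalar field of covariance $N\xi^*(\beta^2t)$. Since $\xi(R)+\xi^*(\beta^2t)\ge\beta^2tR$, inequality (iii) and the cascade recursion give

$$\Phi_N(\kappa)\le\frac\beta N\phi^{\rm sph}(0,0)+\frac12\Big[\xi(1)-\beta^2q+\int\xi^*(\beta^2t)\,d\mu\Big].$$

Here $\phi^{\rm sph}$ solves Eq. (6) with terminal condition $T\ln\int e^{\beta(y\cdot\sigma+\epsilon W)}d\omega$.

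In Eq. (5), keep only the radii in $[\sqrt N,\sqrt N+1]$ where $y\cdot\sigma\ge0$, and those in $[\sqrt N-1,\sqrt N]$ elsewhere. This shows that, uniformly in $y$,

$$\phi^{\rm sph}(q,y)\le f_a(y)+\frac N2\big[a-T\ln(2\pi e)\big]+O(\sqrt N).$$

The recursion preserves this inequality. Convexity of $\kappa$ also gives

$$\xi^*(\beta^2t)\le\frac{\beta^2t^2}2-\kappa(t)+\frac{\kappa'(t)^2}{2\beta^2}.$$

Approximating a general $x$ by step functions at fixed $N$, we conclude that

$$\Phi_N(\kappa)\le\mathcal P_N+\frac12\int[\kappa(1)-\kappa]\,d\mu+C\lambda^4+o(1), \tag{B1}$$

where $\mathcal P_N$ is the expression (12). Neither Eq. (10) nor the parity of $W$ has been used.

### 2. Lower bound: construction of a state

We now work at the fixed point and couple the disorder to the Brownian motion $B$. The construction adapts the orthogonal increments of Subag [18] and the incremental message passing of Montanari and co-workers [19].

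Fix an integer $n$, and set $\Delta=q/n$, $t_k=k\Delta$ and

$$\xi_t(s)=\xi(t+s)-\xi(t)-\xi'(t)s .$$

Start with $E_0=\mathbb R^N$ and $H_0=H$, and take $B$ on $[0,t_1]$ independent of $H$.

At step $k\le n$ the increment $v_k=m_{t_k}-m_{t_{k-1}}$ is known. Let $u_k$ be a closest vector to $v_k$ on the sphere of radius $\sqrt{N\Delta}$ in $E_{k-1}$, and let $E_k=E_{k-1}\cap u_k^\perp$. For $u\in E_k$, separate the terms of order zero, one and higher in $u$:

$$H_{k-1}(u_k+u)=H_{k-1}(u_k)+c_k\,g_k\cdot u+H_k(u),\qquad c_k^2=\xi'(t_k)-\xi'(t_{k-1}).$$

Inductively, given the past, $H_{k-1}$ has covariance $N\xi_{t_{k-1}}$ on $E_{k-1}$. Expanding this covariance shows that the three terms are independent. The first is centred with variance $O(N)$, the vector $g_k$ is standard Gaussian on $E_k$, and $H_k$ has covariance $N\xi_{t_k}$.

Complete $g_k$ to a standard Gaussian vector in $\mathbb R^N$ with independent coordinates. For $k<n$, set $B_{t_{k+1}}-B_{t_k}=\sqrt\Delta\,g_k$ and interpolate by an independent bridge. Then $B$ is exactly a Brownian motion, and $H_n$ is independent of $B$ and of all the $g_k$.

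Set $\bar\sigma=\sum_ku_k$, so that $|\bar\sigma|^2=Nq$. For $u\in E_n$,

$$H(\bar\sigma+u)=\sum_kH_{k-1}(u_k)+\sum_{k<l}c_k\,g_k\cdot u_l+\sum_kc_k\,g_k\cdot u+H_n(u). \tag{B2}$$

Below, $O_P$ denotes a bound in probability at fixed $n$. By Eq. (10), $\mathbb E|v_l|^2=N\Delta$. Since $|v_l|$ is a Lipschitz function of the noise, its variance is bounded. Since $v_l=\int M\,dB$, its projection on the span of $u_1,\dots,u_{l-1}$ is $O_P(1)$. Hence $|u_l-v_l|=O_P(1)$ and $|\bar\sigma-m_q|=O_P(1)$.

The product $g_k\cdot v_l$ has variance $O(N)$ by the Poincaré inequality. Its mean is $N\Delta^{-1/2}\int_{t_k}^{t_{k+1}}\chi$ for $l=k+1$, and zero otherwise. Therefore

$$\frac1NH(\bar\sigma)=\int_0^q\sqrt{\xi''}\,\chi\,dt+O(1/n)+o_P(1). \tag{B3}$$

Similarly, Itô's formula and the variance bound in (8) give

$$\frac1N\big[f_a(Y_q)-Y_q\cdot m_q\big]=\frac{\phi(0,0)}N-\int_0^q\Big(\frac{\gamma t}2+\chi\Big)dt+o_P(1). \tag{B4}$$

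### 3. Lower bound: integration over the state

Let $\nu$ be the law of $u=\sigma-m_q$ under $\nu_{a,Y_q}$. It is centred, with covariance $TM_q$. By (8), (A4) and (10),

$$\|M_q\|^2=N+O_P(\sqrt N),\qquad T\,\mathrm{tr}M_q=N(1-q)+O_P(\sqrt N).$$

Let $\pi u$ be the closest point to $u$ on the sphere of radius $\sqrt{N(1-q)}$ in $E_n$. Let $G$ be the set where $|\pi u-u|\le N^{1/4}$ and where $|Y_q\cdot u|$ and all $|g_k\cdot u|$ are at most $N^{3/4}$. The Poincaré inequality for $\nu$ shows that $\nu(G)\to1$ in probability. With probability tending to one, every $m_q+u$ with $u\in G$ lies within $2N^{1/4}$ of the point $\bar\sigma+\pi u$ of the sphere.

On the ball of radius $2\sqrt N$ both $W$ and $H$ are $O_P(\sqrt N)$-Lipschitz. For $H$ this follows by summing over $p$, since a standard Gaussian $p$-tensor has expected injective norm at most $p\sqrt N$. Comparing the sphere with its $2N^{1/4}$-neighbourhood and using (B2), we obtain

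$$\ln Z\ge\frac N2\big[\beta a-\ln(2\pi e)\big]+\beta\big[f_a(Y_q)-Y_q\cdot m_q\big]+H(\bar\sigma)+\ln\int_Ge^{H_n(\pi u)}d\nu-o_P(N). \tag{B5}$$

Let $\Psi(s)=N^{-1}\mathbb E_{H_n}\ln\int_Ge^{sH_n(\pi u)}d\nu$. This function is convex, and at most $s^2\xi_q(1-q)/2$ by Jensen's inequality. The lemma below shows that this bound is asymptotically attained at

$$s=\theta:=[1+T^2\kappa''(2)]^{-1/2}=1-O(\lambda^2).$$

Consequently,

$$\Psi(1)\ge2\Psi(\theta)-\Psi(2\theta-1)\ge\tfrac12\xi_q(1-q)-C\lambda^4-o_P(1). \tag{B6}$$

Both $\ln Z$ and the last integral term in (B5) have fluctuations $O_P(\sqrt N)$. We insert (B3), (B4) and (B6) in (B5), and let first $N$ and then $n$ tend to infinity. This gives

$$\Phi_N(\kappa)\ge\mathcal P_N+\int_0^q(\sqrt{\xi''}-\beta)\chi\,dt+\frac12\int_q^1\kappa''(t)(1-t)\,dt-C\lambda^4-o(1).$$

By Eqs. (9) and (10), $T\chi(t)=\int_t^1x$, where $x=1$ on $[q,1]$. Also $\sqrt{\xi''}-\beta=T\kappa''/2+O(\lambda^4)$. Up to $O(\lambda^4)$, the two integrals add up to

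$$\frac12\int_0^1\kappa''(t)\int_t^1x(s)\,ds\,dt=\frac12\int[\kappa(1)-\kappa]\,d\mu_N .$$

This matches (B1) and proves Eq. (4).

### 4. Free energy of a marginal state

**Lemma.** *Let $\nu$ be the law of $u=\sigma-\langle\sigma\rangle$ under $\nu_{a,y}$, where $|a-1|\le\epsilon\le\epsilon_0$ and $\|\nabla^2f_a(y)\|^2\le N+o(N)$. Let $\nu(G)\ge\frac12$, and let $\pi$ map $G$ into the sphere of radius $\sqrt{N\rho}$, $\rho\le1$, with $|\pi u-u|\le N^{1/4}$.*

*Let $\tilde H$ be a centred Gaussian field of covariance $N\zeta$. Assume that $\zeta$ is convex with nonnegative Taylor coefficients, that $\zeta(0)=\zeta'(0)=0$, and that $\zeta''\le\beta^2$ on $[0,1]$. Then*

$$\mathbb E\ln\int_Ge^{\tilde H(\pi u)}d\nu\ge\tfrac12N\zeta(\rho)-o(N).$$

*Proof.* We bound the planted model at fixed overlap with the planted vector, as in [20].

*Linear channel.* Define

$$\Lambda_\tau(h)=\ln\int e^{h\cdot u-\tau|u|^2/2}d\nu,\qquad h_\tau=\tau u^*+B_\tau,\qquad\psi(\tau)=\mathbb E\Lambda_\tau(h_\tau),$$

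where $u^*\sim\nu$ and $B$ is an independent Brownian motion. The pair $(\Lambda,h)$ satisfies Eq. (6) with $\gamma=1$, driven by the innovation process. As in Eq. (9),

$$\psi'=\tfrac12\mathbb E|\nabla\Lambda|^2,\qquad\psi''=\tfrac12\mathbb E\|\nabla^2\Lambda\|^2,\qquad\psi'''=\tfrac12\mathbb E\big[\|\nabla^3\Lambda\|^2-2\,\mathrm{tr}(\nabla^2\Lambda)^3\big].$$

The tilted measure is a translate of some $\nu_{a+T\tau,y'}$. For $\tau\le\beta^2$, the bounds (A1) and (A4) give $\nabla^2\Lambda\ge c$ and $\|\nabla^3\Lambda\|^2\le C\epsilon^2N$. Thus $\psi'''\le0$ for small $\epsilon$. Since $\psi(0)=\psi'(0)=0$ and $\psi''(0)=T^2\|\nabla^2f_a(y)\|^2/2$,

$$\psi(\tau)\le\frac{N\tau^2}{4\beta^2}+o(N).$$

The law of $h_\tau$ has density $e^{\Lambda_\tau}$ with respect to $\mathcal N(0,\tau I)$. Jensen's inequality therefore gives $\mathbb E\Lambda_\tau(-h_\tau)\le\psi(\tau)$.

As functions of $u^*$, both $\mathbb E_B\Lambda_\tau(B_\tau\pm\tau u^*)$ have gradients of $L^2$ norm $O(\sqrt N)$, and hence variance $O(N)$. With probability tending to one, for each fixed $\tau\le\beta^2$,

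$$\mathbb E_B\Lambda_\tau(B_\tau\pm\tau u^*)\le\frac{N\tau^2}{4\beta^2}+o(N). \tag{B7}$$

This remains true when $u^*$ is drawn from the conditioned law $\nu_G\le2\nu$.

*Planted model.* Let $\mathcal Z=\int e^{\tilde H(\pi u)-N\zeta(\rho)/2}d\nu_G$, which has mean one. Under the tilted law $\mathcal Z\,d\mathbb P$, the exponent acquires the term $N\zeta(\pi u\cdot\pi u^*/N)$, with $u^*\sim\nu_G$.

Fix an integer $j$. Split $G$ into $2j$ slices, on each of which $\pi u\cdot\pi u^*/N$ is within $1/j$ of a number $s\in[-1,1]$. For one slice put

$$\tau=\zeta'(|s|)\le\beta^2,\qquad\zeta^*=\tau|s|-\zeta(|s|).$$

The planted term is at most $N\zeta(|s|)+CN/j$. Since $\zeta(R)+\zeta^*\ge\tau R$, inequality (iii) replaces $\tilde H(\pi u)-N\zeta(\rho)/2$ by $B_\tau\cdot\pi u-\tau N\rho/2$, at a cost $N\zeta^*/2$. Replacing $\pi u$ by $u$ costs $o(N)$.

On the slice, $\pm u\cdot u^*\ge N|s|-N/j-o(N)$, with the sign of $s$. The logarithm of the slice integral, averaged over $\tilde H$, is therefore at most

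$$\mathbb E_B\Lambda_\tau(B_\tau\pm\tau u^*)-\tfrac12N\zeta^*+CN/j+o(N).$$

Since $\zeta(R)\le\beta^2R^2/2$ on $[0,1]$, we have $\zeta^*\ge\tau^2/2\beta^2$. By (B7) and Gaussian concentration, every slice contributes at most $e^{CN/j}$ with probability tending to one. After enlarging $C$, the same holds for $\mathcal Z$.

*Removal of the planting.* The event $\mathcal Z\le\frac12$ has tilted probability at most $\frac12$. For large $N$, the event $\frac12<\mathcal Z\le e^{CN/j}$ thus has tilted probability at least $\frac14$, and so

$$\mathbb P(\mathcal Z>\tfrac12)\ge\tfrac14e^{-CN/j}.$$

Gaussian concentration of $\ln\mathcal Z$ then forces $\mathbb E\ln\mathcal Z\ge-CN/\sqrt j$. Since $j$ is arbitrary, the lemma follows. ∎

## References

[1] J. M. Kosterlitz, D. J. Thouless and R. C. Jones, Phys. Rev. Lett. **36**, 1217 (1976).

[2] J. Niedda, T. Tonolo and G. Gradenigo, *Probing marginal stability in the spherical p=2 model*, arXiv:2403.15819.

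[3] Th. M. Nieuwenhuizen, Phys. Rev. Lett. **74**, 4289 (1995); A. Crisanti and L. Leuzzi, Phys. Rev. Lett. **93**, 217203 (2004) and Phys. Rev. B **73**, 014412 (2006).

[4] M. Talagrand, Probab. Theory Relat. Fields **134**, 339 (2006).

[5] A. Crisanti and L. Leuzzi, *Exactly solvable spin-glass models with ferromagnetic couplings*, arXiv:1301.1475.

[6] H.-B. Chen and V. Issa, *Parisi formula and large deviations for mean-field spin glasses with Mattis interactions*, arXiv:2603.12033.

[7] A. J. Bray and M. A. Moore, J. Phys. C **12**, 79 (1979); C. De Dominicis and I. Giardina, *Random Fields and Spin Glasses* (Cambridge University Press, 2006).

[8] I. Gershenzon, B. Lacroix-A-Chez-Toine, O. Raz, E. Subag and O. Zeitouni, *On-site potential creates complexity in systems with disordered coupling*, arXiv:2206.10554.

[9] P. Lopatto, *Full replica symmetry breaking in the Sherrington–Kirkpatrick model*, arXiv:2607.11756; near $T_c$, Y. Zhou, Commun. Pure Appl. Math. **79** (2026).

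[10] S. Franz, M. Mézard, G. Parisi and L. Peliti, J. Stat. Phys. **97**, 459 (1999).

[11] H.-J. Sommers and W. Dupont, J. Phys. C **17**, 5785 (1984).

[12] A. Auffinger and W.-K. Chen, Commun. Math. Phys. **335**, 1429 (2015).

[13] S. Banach, Studia Math. **7**, 36 (1938).

[14] P. M. Aronow and P. Lopatto, *Overlap structure of mixed even p-spin models*, arXiv:2609.17442.

[15] D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014).

[16] D. Panchenko, *The Sherrington–Kirkpatrick Model* (Springer, 2013).

[17] F. Guerra, Commun. Math. Phys. **233**, 1 (2003).

[18] E. Subag, Commun. Pure Appl. Math. **74**, 1021 (2021); *Free energy landscapes in spherical spin glasses*, arXiv:1804.10576.

[19] A. Montanari, *Optimization of the Sherrington–Kirkpatrick Hamiltonian*, SIAM J. Comput. **54** (2025); A. El Alaoui, A. Montanari and M. Sellke, Ann. Probab. **49**, 2922 (2021).

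[20] A. El Alaoui and F. Krzakala, *Estimation in the spiked Wigner model: a short proof of the replica formula*, Proc. IEEE ISIT (2018).
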